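\documentclass[11pt,twoside,a4paper]{amsart}

\title{Cuntz-Pimsner algebras in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exl}[Thm]{Example}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
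\newcommand{\KK}{\mathbb{K}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\begin{abstract}
We associate a Cuntz-Pimsner algebra $\OO_E$ to a product system $(E_t)_{t>0}$ of $C^*$-correspondences. For injective left actions, $\OO_E$ is exactly the quotient of the continuous Pimsner-Toeplitz algebra which is seen by the essential representations. Without assuming injectivity or properness, we find all gauge invariant ideals of the Toeplitz algebra, compute the $K$-theory of the quotients, and identify $\OO_E$ as a $C^*$-envelope. For systems with an asymptotically central unit we characterize simplicity, and show that it implies pure infiniteness.
\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a separable $C^*$-algebra. A correspondence over $\A$ will mean a Hilbert $\A$-module with a non-degenerate left action of $\A$ by adjointable operators. A \emph{product system} (cf.\ \cite{H1}) is a family $E=(E_t)_{t>0}$ of correspondences with an associative multiplication inducing isomorphisms $E_s\otimes_\A E_t\cong E_{s+t}$, and with a measurable structure. The latter is given by a sequence of sections $f_n$ which has dense span in each fibre and has Borel inner products. A section $f$ is measurable if all the functions $\lb f_n(t),f(t)\rb$ are Borel. For measurable $f,g,h$ and $a\in\A$, we require that $af$ be measurable and that $\lb h(s+t),f(s)g(t)\rb$ be Borel in $(s,t)$. The left action on $E_t$ is denoted by $\phi_t$.

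\emph{We assume throughout that each $E_t$ is full, and that $\bigcap_{t>0}\ker\phi_t=0$.}

Let $\Gamma$ be the space of bounded measurable sections with bounded support. The Fock module $\EE$ is the completion of $\Gamma$ for the inner product $\int\lb\xi(t),\eta(t)\rb\,dt$. Left multiplication by $e\in E_t$ is an operator $T_e\in\B(\EE)$, and for $f\in\Gamma$ we put $T_f=\int T_{f(t)}\,dt$. The $T_f$ generate the continuous Pimsner-Toeplitz algebra $\W=\W_E$ of \cite{H1}. It carries the gauge action $\gamma_s=\operatorname{Ad}e^{isN}$ of $\R$, where $(N\xi)(t)=t\xi(t)$. For $\A=\C$ this is Arveson's spectral $C^*$-algebra \cite{A1}.

A \emph{representation} $\psi$ of $E$ on a separable Hilbert space $H$ consists of a representation of $\A$ and bimodule maps $E_t\to\B(H)$. These must be multiplicative, take measurable sections to weakly measurable functions, and satisfy $\psi(e)^*\psi(e')=\psi(\lb e,e'\rb)$ on each fibre. We call $\psi$ \emph{essential} if $\overline{\psi(E_t)H}=H$ for all $t$, and \emph{singular} if these subspaces have zero intersection. The formula $T_f\mapsto\int\psi(f(t))\,dt$ defines a representation $\pi_\psi$ of $\W$ (see \cite{H2}; we reprove the case we need). Let $\pi_{ess}$ be the direct sum of the $\pi_\psi$ over all equivalence classes of essential $\psi$.

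For a single full correspondence with injective left action, Hirshberg \cite{H3} proved that the essential representations are jointly faithful on the Cuntz-Pimsner algebra. He closed by proposing a continuous version of his argument for the algebras $\W_E$, at least for finite dimensional $\A$. Existence of essential representations is now known in several cases: it is due to Arveson \cite{A2} for $\A=\C$, and to Skeide \cite{S2} for faithful continuous product systems over unital algebras. This leaves the question of which algebra they represent, that is, what the Cuntz-Pimsner algebra of a product system is. There is no first fibre on which to impose a covariance relation, and no gauge expectation. Moreover, singular representations need not be induced from the Fock module (Example \ref{explosion}).

We answer this question as follows. Write $\K=\K(\EE)$. The ideals of $\K$ are the $\K_I=\K(\EE I)$, for $I$ an ideal of $\A$. Let $Q_t$ be the projection onto the sections supported in $[t,\infty)$. Identifying $Q_t\EE$ with $\EE\otimes_\A E_t$, we get a semigroup of endomorphisms $\beta_t(T)=T\otimes1$ of $\B(\EE)$, with $\beta_t(1)=Q_t$.

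\begin{Def}\label{def J}
For $\epsilon>0$, let $\LL_\epsilon$ be the set of $k\in\K$ such that
\begin{enumerate}
\item $\beta_t(k)\in\K$ for $t\leq\epsilon$;
\item $\|\beta_t(k)-k\|\to0$ as $t\to0$;
\item $k$ annihilates $\K\cap\ker\beta_\epsilon$.
\end{enumerate}
Define the ideal $J=J(E)$ of $\A$ by $\K_J=\overline{\bigcup_\epsilon\LL_\epsilon}$, and set $\OO_E=\W/\K_J$.
\end{Def}

Lemmas \ref{L ideal} and \ref{KJ in W} show that this makes sense.

\begin{Thm}\label{essential}
Suppose that every $\phi_t$ is injective. Then $J$ is the closure of $\bigcup_{t>0}\phi_t^{-1}(\K(E_t))$, and
$$\ker\pi_{ess}=\W\cap\K=\K_J .$$
Thus $\pi_{ess}$ is a faithful representation of $\OO_E$. In fact a single essential representation suffices.
\end{Thm}

This comes from a description of all gauge invariant ideals, which needs no injectivity. Call an ideal $I$ of $\A$ \emph{invariant} if
$$I=\{a\in\A \mid aE_t\subseteq E_tI\text{ for all }t>0\}.$$
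Then the quotients $E_t/E_tI$ form a product system $E^I$ over $\A/I$, which satisfies our standing assumptions. Its Fock module is $\EE^I=\EE/\EE I$, and the natural map $q_I:\B(\EE)\to\B(\EE^I)$ takes $\W_E$ onto $\W_{E^I}$.

\begin{Thm}\label{ideals}
The gauge invariant ideals of $\W$ correspond bijectively to the pairs $(I,L)$, where $I$ is an invariant ideal of $\A$ and $L$ is an ideal of $J(E^I)$. The ideal attached to $(I,L)$ is
$$\I_{I,L}=\{x\in\W\mid q_I(x)\in\K(\EE^IL)\}.$$
Moreover, $\A$ embeds in $\M(\OO_E)$, and a non-degenerate representation of $\OO_E$ with gauge invariant kernel is faithful if and only if it is faithful on $\A$.
\end{Thm}

\begin{Thm}\label{structure}
\begin{enumerate}
\item $K_i(\W/\I_{I,L})\cong K_{i+1}(L)$. In particular, $K_i(\OO_E)\cong K_{i+1}(J)$.
\item If $\A$ is nuclear, then $\W$ and $\OO_E$ are nuclear, and $\OO_E$ is $KK$-equivalent to $C_0(\R)\otimes J$.
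\item $\OO_E$ is the $C^*$-envelope of the tensor algebra $\W^+=\overline{\{T_f\mid f\in\Gamma\}}$.
\end{enumerate}
\end{Thm}

We can remove the gauge invariance hypothesis in the presence of a suitable unit. Let $\A$ be unital. A \emph{unit} is a measurable section $\omega$ with $\omega_{s+t}=\omega_s\omega_t$ and $\lb\omega_t,\omega_t\rb=1$. It defines a Markov semigroup $\tau_t(a)=\lb\omega_t,a\omega_t\rb$ on $\A$. We call $\omega$ \emph{central} if it commutes with $\A$. We call it \emph{asymptotically central} if, for each $a$, $\tau_t(a)$ converges in norm as $t\to\infty$ to an element which commutes with $\omega$. This covers central units, and also all units for which $\tau_t(a)$ always converges to a scalar.

\begin{Thm}\label{simple}
Let $\A$ be unital and non-zero, and let $E$ have an asymptotically central unit $\omega$.
\begin{enumerate}
\item $\W$ is simple if and only if $J=0$ and the only invariant ideals are $0$ and $\A$. In that case $\W$ is purely infinite, and if $\A$ is nuclear then $\W\cong\OO_2\otimes\KK$.
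\item If $\omega$ is central and $J(E^I)=0$ for every invariant $I$, then $I\mapsto\I_{I,0}$ is a bijection onto the set of all ideals of $\W$.
\end{enumerate}
\end{Thm}

The discrete counterparts of Theorems \ref{ideals} and \ref{structure} are due to Pimsner \cite{P}, Katsura \cite{K1,K2} and Katsoulis and Kribs \cite{KK}. In continuous time, the closest results we know of are the following. For $\A=\C$ and non-trivial $E$, Arveson \cite{A1,A3} showed that $\W$ is nuclear, has no non-trivial gauge invariant ideals, and is simple if there is a unit. Zacharias \cite{Z2} proved pure infiniteness in the latter case. Hirshberg \cite{H1} proved that $\W_E$ is $KK$-contractible. Hossain and Sundar \cite{HS} treat product systems over Ore semigroups whose left actions are by compact operators, by reducing to semigroup crossed products.

Section \ref{paths} describes the crossed product of $\W$ by the gauge action, and its representations. In section \ref{gauge} we prove Theorems \ref{ideals} and \ref{structure}. Theorem \ref{essential} is proved in section \ref{construction}, and Theorem \ref{simple} in section \ref{units}. The last section contains examples.

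\section{The crossed product by the gauge action}\label{paths}

We start with some routine facts. Suppose that a sequence of measurable sections has dense span in each fibre. Then every $f\in\Gamma$ is a mean square limit of combinations of these sections with bounded Borel coefficients. It follows that $\EE$ is separable and full, and that multiplication gives isomorphisms $E_t\otimes_\A\EE\cong Q_t\EE\cong\EE\otimes_\A E_t$. Thus $\beta_t(T)(\xi e)=(T\xi)e$ for $e\in E_t$, and
\begin{equation}\label{coefficient}
\lb\xi e,\beta_t(T)(\eta e')\rb=\lb e,\lb\xi,T\eta\rb e'\rb .
\end{equation}
Each $\beta_t$ is strictly continuous on bounded sets. We write $\theta_{\xi,\eta}$ for the operator $\zeta\mapsto\xi\lb\eta,\zeta\rb$, and fix an approximate unit $(v_n)$ of $\K$.

For $e\in E_s$, let $e^*:E_{s+t}\to E_t$ be the adjoint of left multiplication by $e$. For $f,g,\xi\in\Gamma$ we have $(T_g^*\xi)(t)=\int g(s)^*\xi(s+t)\,ds$ and $T_f\xi=\int f\cdot\xi(t)\,dt$. Checking on vectors $\eta e$ shows that $\beta_t(\theta_{f,g})\xi=f\cdot(T_g^*\xi)(t)$. Hence $t\mapsto\beta_t(T)\xi$ is Borel, first for compact $T$ and then, by taking strict limits, for all $T$. It also follows that for bounded Borel functions $u$,
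\begin{equation}\label{rank one}
T_f\,u(N)\,T_g^*=\int_0^\infty u(t)\beta_t(\theta_{f,g})\,dt .
\end{equation}
Integrals of operators are taken in the strong sense.

\begin{Lemma}\label{span}
$\W$ is the closed span of the operators $T_fT_g^*$. The elements of $\A$ and the operators $T_e$ are multipliers of $\W$.
\end{Lemma}
\begin{proof}
We have $T_fT_g=T_{f*g}$, where $f*g=T_fg$, and $T_f^*T_g=T_h+T_{h'}^*$, where $h=T_f^*g$ and $h'=T_g^*f$. So the closed span $\mathcal R$ of the $T_f$ and the $T_fT_g^*$ is a right ideal, and $\mathcal R+\mathcal R^*$ is dense in $\W$. No state can therefore vanish on $\mathcal R$, and so $\mathcal R=\W$. Finally, $\mathcal R\mathcal R^*$ lies in the closed span of the $T_fT_g^*$. The second claim follows, since $aT_f$, $T_eT_f$ and $T_e^*T_f$ lie in $\W$.
\end{proof}

Since $\gamma$ is implemented by $e^{isN}$, the regular representation and a Fourier transform identify $\CC=\W\rtimes_\gamma\R$ with the closed span of the functions
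$$r\mapsto x\,u(r-N)\qquad(x\in\W,\ u\in C_0(\R))$$
in $C_b(\R,\B(\EE))$. The dual action is translation, and multipliers of $\W$ act as constant functions. For a gauge invariant ideal $\I$, write $\hat\I=\I\rtimes\R$. Then $\I=\{x\in\W\mid x\CC\subseteq\hat\I\}$. If $\I=\K_I$, then $\hat\I=C_0(\R,\K_I)$, since the action on $\K_I$ is inner.

For $k\in L^1(\R,\K)$, put
$$\Lambda_k(r)=\int_{-\infty}^r\beta_{r-c}(k(c))\,dc .$$
Then $\|\Lambda_k\|\leq\|k\|_1$, and \eqref{rank one} gives $\Lambda_{u\otimes\theta_{f,g}}(r)=T_fu(r-N)T_g^*$. For Schwartz functions $u$, these correspond to the elements $s\mapsto w(s)T_f\gamma_s(T_g^*)$ of $L^1(\R,\W)$, with $w$ Schwartz. By Lemma \ref{span}, such elements are total. Therefore \emph{$\CC$ is the closure of the set of all $\Lambda_k$.}

For $b\in\R$ and $F\in\CC$, define
$$p_b(F)(r)=F(r)\quad(r\leq b),\qquad p_b(F)(r)=\beta_{r-b}(F(b))\quad(r\geq b).$$
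Then $p_b$ is a $*$-homomorphism, and $p_b(\Lambda_k)=\Lambda_{1_{(-\infty,b]}k}$. So the $p_b$ form a point-norm continuous family of endomorphisms of $\CC$, which joins $p_{-\infty}=0$ to $p_\infty=\operatorname{id}$. Thus $\CC$ is contractible. By Takai duality and the Thom isomorphism in $KK$-theory \cite[19.3.6]{B}, \emph{$\W$ is $KK$-contractible.} This is the theorem of \cite{H1}; see \cite{Z1,HZ} for earlier work on this crossed product.

We turn to representations. For a single correspondence, every singular representation is induced from the Fock module \cite{MS}. This fails here.

\begin{Exl}\label{explosion}
Let $\A=C_0((-\infty,0))$, and let $E_t=\A$ with the left action $(a\cdot e)(x)=a(x-t)e(x)$. On $L^2((-\infty,0))$, put $(\psi(e)\xi)(x)=e(x+t)\xi(x+t)$ for $e\in E_t$. This representation is singular, irreducible, and faithful on $\A$. On the other hand, an irreducible representation induced from $\EE$ comes from a point $y<0$, and it kills $C_0((y,0))$.
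\end{Exl}

The following notion takes such representations into account.

\begin{Def}
A \emph{path} of lifetime $\ell\in(-\infty,\infty]$ is a family of $*$-homomorphisms $\rho_c:\B(\EE)\to\B(H)$, $c<\ell$, with $H$ separable, such that:
\begin{enumerate}
\item each $\rho_c$ is strict-to-strong continuous on bounded sets;
\item $\rho_c=\rho_d\circ\beta_{d-c}$ for $c\leq d<\ell$;
\item $\rho_c(1)\uparrow1$ as $c\uparrow\ell$.
\end{enumerate}
\end{Def}

\begin{Prop}\label{path rep}
Every path defines a non-degenerate representation $\Pi$ of $\CC$, by the norm limit $\Pi(F)=\lim_{b\uparrow\ell}\rho_b(F(b))$. It satisfies
\begin{equation}\label{integral}
\Pi(\Lambda_k)=\int_{-\infty}^\ell\rho_c(k(c))\,dc,
\end{equation}
and if $x\in\A$, $x\in\W^+$ or $x=T_e$, then
\begin{equation}\label{analytic}
\Pi(x)\rho_c(1)=\rho_c(x).
\end{equation}
Every non-degenerate factor representation of $\CC$ on a separable Hilbert space arises from a path with $\rho_c(\K)\subseteq\Pi(\CC)''$.
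\end{Prop}
\begin{proof}
We have $\rho_b(\Lambda_k(b))=\int_{-\infty}^b\rho_c(k(c))\,dc$. This gives the existence of the limit, and \eqref{integral}. A vector killed by $\Pi(\CC)$ is killed by $\rho_c(\K)$ for almost all $c$, so it is zero. For a multiplier $x$ of $\W$, it follows that $\Pi(x)$ is the strong limit of $\rho_b(x)$. The operators $x$ in the statement satisfy $\beta_t(x)=xQ_t$. So $\rho_b(x)\rho_c(1)=\rho_c(x)$ for $b\geq c$, which proves \eqref{analytic}.

Now let $\Pi$ be a factor representation. The ideal $\CC_b=\ker p_b$ is the closure of the set of $\Lambda_k$ with $k$ supported in $[b,\infty)$. For $T\in\B(\EE)$, let $j_b(T)$ be the function $r\mapsto\beta_{r-b}(T)$ on $[b,\infty)$. For $k$ as above, $j_b(T)\Lambda_k=\Lambda_m$, where $m(c)=\beta_{c-b}(T)k(c)$. So $j_b$ is a $*$-homomorphism $\B(\EE)\to\M(\CC_b)$. By dominated convergence, it is strictly continuous on bounded sets.

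Let $\ell=\sup\{b\mid\Pi(\CC_b)\neq0\}$. For $c<\ell$, the restriction of $\Pi$ to $\CC_c$ is non-degenerate, so we may put $\rho_c=\Pi\circ j_c$. If $c\leq d<\ell$, then $j_c(T)$ and $j_d(\beta_{d-c}(T))$ act in the same way on $\CC_d$, so $\rho_c=\rho_d\circ\beta_{d-c}$. In the same way, $\Pi(p_b(F))=\rho_b(F(b))$ for $b<\ell$. As $b\uparrow\ell$ we have $p_b(F)\to p_\ell(F)$, and $F-p_\ell(F)\in\overline{\bigcup_{b>\ell}\CC_b}\subseteq\ker\Pi$. Thus $\rho_b(F(b))\to\Pi(F)$. This also shows that $\rho_b(1)\uparrow1$.
\end{proof}

\section{Gauge invariant ideals}\label{gauge}

Let $\I$ be a gauge invariant ideal of $\W$. Put $I(\I)=\{a\in\A\mid a\W\subseteq\I\}$, the kernel of $\A\to\M(\W/\I)$. Let $\PP(\I)$ be the class of paths whose representations vanish on $\hat\I$. It is closed under translation, and by Proposition \ref{path rep} its members are jointly faithful on $\CC/\hat\I$.

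\begin{Lemma}\label{kernel}
Let $I=I(\I)$.
\begin{enumerate}
\item $\Lambda_k\in\hat\I$ for all $k\in L^1(\R,\K_I)$.
\item For each $c$, $\K_I$ is the intersection of the ideals $\K\cap\ker\rho_c$, taken over the paths in $\PP(\I)$ of lifetime greater than $c$.
\item $I$ is invariant, and $\I\supseteq\W\cap\ker q_I$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $a\in I$ we have $T_{fa}=T_fa\in\I$, so $\Lambda_{u\otimes\theta_{fa,g}}\in\hat\I$. This proves (1).

The intersection in (2) is an ideal $\K_{I'}$, and by translation invariance it does not depend on $c$. Since $\rho_c=\rho_d\circ\beta_{d-c}$, an element $k\in\K$ lies in $\K_{I'}$ if and only if $\beta_t(k)\K\subseteq\K_{I'}$ for all $t>0$. By \eqref{coefficient}, this says that $I'$ is invariant.

If $x\in\W$ and $q_{I'}(x)=0$, then $x\K\subseteq\K_{I'}$. So along every path in $\PP(\I)$, all the $\rho_b$ vanish at $x$. Hence $x\CC\subseteq\hat\I$, that is, $x\in\I$. Applying this to $x\in I'\W$, we get $I'\subseteq I$.

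Conversely, take a path in $\PP(\I)$. By (1) and \eqref{integral}, $\rho_d(\K_I)=0$ for almost every $d<\ell$. Since $\lb e,ae'\rb=T_e^*aT_{e'}$, we have $IE_t\subseteq E_tI$, and therefore $\beta_t(\K_I)\K\subseteq\K_I$. It follows that $\rho_c(\K_I)=0$ for every $c<\ell$. Thus $I=I'$, which proves (2) and (3).
\end{proof}

\begin{Lemma}\label{L ideal}
Each $\LL_\epsilon$ is a closed ideal of $\K$ on which $\beta_\epsilon$ is isometric, and $\LL_\epsilon$ increases as $\epsilon$ decreases. If every $\phi_t$ is injective, then $\LL_\epsilon=\K_{I_\epsilon}$, where $I_\epsilon=\phi_\epsilon^{-1}(\K(E_\epsilon))$.
\end{Lemma}
\begin{proof}
If $k$ satisfies condition (1) of Definition \ref{def J}, then $s\mapsto\beta_s(k)$ is a bounded Borel function from $[0,\epsilon]$ to the separable space $\K$. By continuity of translation in $L^1$,
\begin{equation}\label{average}
\lim_{t\to0}\int_0^{\epsilon/2}\|\beta_{s+t}(k)-\beta_s(k)\|\,ds=0 .
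\end{equation}
Conditions (1) and (3) each define a closed ideal, and $\beta_s$ is isometric on the second one for $s\leq\epsilon$. The set $\LL_\epsilon$ is a closed self-adjoint subspace, and monotonicity is clear. So for the first claim it remains to verify (2) for $kl$, where $k\in\LL_\epsilon$ and $l\in\K$. The element $k\beta_t(l)-kl$ satisfies (3). Applying $\beta_s$ with $s\leq\epsilon/2$, we obtain
$$\|k\beta_t(l)-kl\|\leq\|\beta_s(k)-\beta_{s+t}(k)\|\,\|l\|+\|\beta_{s+t}(kl)-\beta_s(kl)\| .$$
Averaging over $s$ shows that $k\beta_t(l)\to kl$. Hence $\beta_t(kl)\to kl$.

If the $\phi_t$ are injective, then each $\beta_t$ is isometric, and (3) is vacuous. Suppose that $\beta_\epsilon(k)\in\K$. For $t\leq\epsilon$,
$$\|(1-v_n)\beta_t(k)\|=\|\beta_{\epsilon-t}(1-v_n)\beta_\epsilon(k)\|\to0,$$
so (1) holds. Then (2) follows from \eqref{average}. Finally, let $C_\xi:E_\epsilon\to\EE$ be the map $e\mapsto\xi e$. Then $C_\xi^*\beta_\epsilon(k)C_\eta=\phi_\epsilon(\lb\xi,k\eta\rb)$ and $\beta_\epsilon(\theta_{\xi a,\eta})=C_\xi\phi_\epsilon(a)C_\eta^*$. So $\beta_\epsilon(k)$ is compact if and only if $k\in\K_{I_\epsilon}$.
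\end{proof}

\begin{Lemma}\label{KJ in W}
$\K_J$ is a gauge invariant ideal of $\W$, and $I(\K_J)=0$.
\end{Lemma}
\begin{proof}
We use the map $\lambda(k)=\int_0^\infty\beta_t(k)\,dt$, as in \cite{A2,H3}. Let $P=1-Q_R$. Then $\int_0^\infty\beta_t(P)\,dt\leq R$, so $\lambda$ is a bounded completely positive map on $P\K P$. By \eqref{rank one}, it takes values in $\W$. For $k\in P\LL_\epsilon P$ and $h\leq\epsilon$, both $k$ and $\beta_h(k)$ are compact with bounded support. So
$$\frac1h\int_0^h\beta_t(k)\,dt=\frac1h\lambda(k-\beta_h(k))\in\W .$$
The left side tends to $k$ as $h\to0$. Such $k$ are dense in $\K_J$, so $\K_J\subseteq\W$. It is gauge invariant because it is an ideal of $\B(\EE)$.

Now let $I=I(\K_J)$, and let $k\in\K_I$ be positive. Fix $h>0$, and put $l=\int_0^h\beta_t(k)\,dt$. For $r\geq0$ we have $\beta_r(l)=\Lambda_{1_{[-h,0]}\otimes k}(r)$. By Lemma \ref{kernel}(1), $r\mapsto\beta_r(l)$ is a continuous $\K_J$-valued function which vanishes at infinity.

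Suppose that $l\neq0$. Then there is a largest $r$ with $\|\beta_r(l)\|=\|l\|$. The element $(\beta_r(l)-\|l\|/2)_+$ belongs to some $\LL_\epsilon$, where $\beta_\epsilon$ is isometric. So $\|\beta_{r+\epsilon}(l)\|=\|l\|$, which is a contradiction.

Thus $l=0$ for all $h$. Therefore $\beta_t(k)=0$ for almost all $t>0$, and so for all $t>0$. By \eqref{coefficient}, $\lb\EE,k\EE\rb\subseteq\bigcap_t\ker\phi_t=0$, so $k=0$.
\end{proof}

The main step is the converse.

\begin{Prop}\label{uniqueness}
If $\I$ is a gauge invariant ideal with $I(\I)=0$, then $\I\subseteq\K_J$.
\end{Prop}
\begin{proof}
It suffices to show that each positive $F\in\hat\I$ lies in $C_0(\R,\K_J)$. By Lemma \ref{kernel}(2), for each $c$ the maps $\rho_c$ coming from $\PP(\I)$ are jointly faithful on $\K$. Hence they determine the norm of $\B(\EE)$.

Given $\delta>0$, choose a compactly supported $k$ with $\|F-\Lambda_k\|<\delta$. For a path in $\PP(\I)$ of lifetime $\ell>b$, the equality $\Pi(F)=0$ and \eqref{integral} give
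\begin{equation}\label{cancel}
\Big\|\rho_b(F(b))+\int_b^\ell\rho_c(k(c))\,dc\Big\|\leq2\delta .
\end{equation}
Taking $b$ to the right of the support of $k$, we get $\|F(b)\|\leq2\delta$. So $F$ vanishes at $+\infty$. All elements of $\CC$ vanish at $-\infty$. By translation invariance, it remains to prove that $F(0)\in\K_J$.

Choose $\epsilon>0$ with $\int_0^\epsilon\|k(c)\|\,dc<\delta$, and put $y=(F(0)-3\delta)_+$. We claim that $y\in\LL_\epsilon$. Since $\delta$ is arbitrary, this will finish the proof.

Let $0\leq t\leq\epsilon$, and take a path in $\PP(\I)$ of lifetime $\ell>t$. Use \eqref{cancel} with $b=0$, discard the integral over $[0,t]$, and multiply on the left by $\rho_t(1-v_n)$. This gives
$$\big\|\rho_t\big((1-v_n)\beta_t(F(0))\big)\big\|\leq3\delta+\int_t^\infty\|\beta_{c-t}(1-v_n)k(c)\|\,dc .$$
The right side does not depend on the path, so it bounds $\|(1-v_n)\beta_t(F(0))\|$. By dominated convergence, it tends to $3\delta$ as $n\to\infty$. So $\beta_t(F(0))$ has norm at most $3\delta$ modulo $\K$, and therefore $\beta_t(y)\in\K$. This shows that $y\in\K$, and that condition (1) holds.

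We have $y=G(0)$, where $G=(F-3\delta)_+\in\CC$. So $\beta_t(y)=p_0(G)(t)$, which is norm continuous in $t\geq0$. This is condition (2).

For condition (3), let $l\in\K\cap\ker\beta_\epsilon$, and take a path in $\PP(\I)$ of lifetime $\ell>0$. If $\ell>\epsilon$, then $\rho_0(l)=\rho_\epsilon(\beta_\epsilon(l))=0$. If $\ell\leq\epsilon$, then \eqref{cancel} gives $\|\rho_0(F(0))\|\leq3\delta$, so $\rho_0(y)=0$. In both cases $\rho_0(yl)=0$. Therefore $yl=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideals}]
Let $\I$ be gauge invariant, and let $I=I(\I)$. By Lemma \ref{kernel}(3), $I$ is invariant and $\I$ is the preimage of a gauge invariant ideal $\I'$ of $\W_{E^I}$. We have $I(\I')=0$. So Proposition \ref{uniqueness}, applied to $E^I$, shows that $\I'=\K(\EE^IL)$ for an ideal $L$ of $J(E^I)$.

Conversely, let $(I,L)$ be any pair. By Lemma \ref{KJ in W}, $\K(\EE^IL)$ is a gauge invariant ideal of $\W_{E^I}$, and $I(\K(\EE^IL))=0$. So $I(\I_{I,L})=I$ and $q_I(\I_{I,L})=\K(\EE^IL)$, and these recover the pair. The assertions about $\OO_E$ restate Lemma \ref{KJ in W} and Proposition \ref{uniqueness}.
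\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
(1) We have an exact sequence
$$0\to\K(\EE^IL)\to\W_{E^I}\to\W/\I_{I,L}\to0 .$$
The ideal is Morita equivalent to $L$, and the middle term is $KK$-contractible. Now apply the six term exact sequence.

(2) Let $\Pi$ be a factor representation of $\CC$ on a separable space. By Proposition \ref{path rep}, $\Pi(\CC)''$ is generated by the weak closures of the algebras $\rho_c(\K)$. These increase with $c$, and they are injective because $\K$ is nuclear. So $\Pi(\CC)''$ is injective. A separable $C^*$-algebra whose factor representations are all injective is nuclear \cite{CE}. Thus $\CC$ is nuclear, and so is $\W$, by Takai duality. The sequence above is then semisplit, and the $KK$-equivalence follows.

(3) The $C^*$-envelope is $\W/\mathcal S$, where $\mathcal S$ is the largest ideal whose quotient map is completely isometric on $\W^+$ (see \cite[\S4.3]{BL}). Since $\gamma$ preserves $\W^+$, it preserves $\mathcal S$. If $a\in I(\mathcal S)$, then $aT_f\in\mathcal S\cap\W^+=0$ for all $f$. So $a\W=0$, and $a=0$ by Lemma \ref{KJ in W}. Proposition \ref{uniqueness} now gives $\mathcal S\subseteq\K_J$.

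Conversely, let $x$ be a matrix over $\W^+$. For each path in $\PP(\K_J)$ of positive lifetime, $\Pi$ vanishes on $\K_J$, and $\|\Pi(x)\|\geq\|\rho_0(x)\|$ by \eqref{analytic}. By Lemmas \ref{kernel} and \ref{KJ in W}, the supremum of the right side over these paths is $\|x\|$. So $\K_J\subseteq\mathcal S$.
\end{proof}

\section{Construction of essential representations}\label{construction}

We pass between essential representations and paths of infinite lifetime.

\begin{Lemma}\label{kills}
If $\psi$ is essential, then $\pi_\psi$ is well defined and vanishes on $\W\cap\K$.
\end{Lemma}
\begin{proof}
For $c\in\R$, define an isometry $U_c:\EE\otimes_\psi H\to L^2(\R,H)$ by
$$U_c(\xi\otimes h)(r)=\psi(\xi(c-r))h\qquad(r<c),$$
and by $0$ for $r\geq c$. As $\psi$ is essential, its range is $L^2((-\infty,c),H)$. For $e\in E_{d-c}$ we have $U_d(\xi e\otimes h)=U_c(\xi\otimes\psi(e)h)$. So $\rho_c(T)=U_c(T\otimes1)U_c^*$ is a path of infinite lifetime. Its representation $\Pi$ kills every function in $\CC$ which vanishes at $+\infty$. Hence it kills $(\W\cap\K)\rtimes\R$, and therefore $\W\cap\K$.

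By \eqref{analytic}, $(\Pi(T_f)\eta)(r)=\int\psi(f(t))\eta(r+t)\,dt$. After a Fourier transform, $\Pi(T_f)$ is multiplication by the norm continuous function $s\mapsto\int e^{ist}\psi(f(t))\,dt$. So $\Pi(\W)\subseteq C_b(\R,\B(H))$, and evaluation at $s=0$ gives $\pi_\psi$.
\end{proof}

We recall the main theorem of \cite{H3}.

\begin{Thm}[Hirshberg]\label{discrete}
Let $X$ be a full correspondence over $\A$ with injective left action. The representations $\psi_0$ of $X$ with $\overline{\psi_0(X)H_0}=H_0$ are jointly faithful on the Cuntz-Pimsner algebra of $X$, and in particular on $\A$.
\end{Thm}

The way we pass from $E_1$ to $E$ below is a variant of Skeide's inductive limit construction \cite{S1,S2}.

\begin{proof}[Proof of Theorem \ref{essential}]
The formula for $J$ follows from Lemma \ref{L ideal}.

By Theorem \ref{discrete} and separability, $E_1$ has an essential representation $\psi_0$ on a separable space $H_0$ which is faithful on $\A$. The formula $U(\xi\otimes\psi_0(e)h)=\xi e\otimes h$ defines an isometry of $\EE\otimes_{\psi_0}H_0$, and $U(T\otimes1)U^*=\beta_1(T)\otimes1$. Let $\tilde U$, acting on $H$, be its minimal unitary extension. Put
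$$\rho_0(T)=(T\otimes1)\oplus0,\qquad\rho_n=\operatorname{Ad}\tilde U^{-n}\circ\rho_0 .$$
Then $\rho_n=\rho_{n+1}\circ\beta_1$. So $\rho_c=\rho_n\circ\beta_{n-c}$, for any integer $n\geq c$, defines a path of infinite lifetime with $\rho_0$ faithful. Let $\Pi$ be its representation.

Set $\psi(a)=\Pi(a)$ and $\psi(e)=\Pi(T_e)$. By \eqref{analytic}, $\psi(e)\rho_c(k)=\rho_c(T_ek)$ for $k\in\K$. This shows that $\psi$ is measurable and that $\pi_\psi=\Pi|_\W$. Since $E_t\EE$ has dense span in $Q_t\EE$, it also shows that $\overline{\psi(E_t)H}$ contains the range of $\rho_c(Q_t)=\rho_{c-t}(1)$. Letting $c\to\infty$, we see that $\psi$ is essential.

The kernel $\I$ of $\pi_\psi$ is gauge invariant, because $\pi_\psi$ is part of a covariant representation. If $a\in I(\I)$, then $\Pi(a)=0$, so $\rho_0(a)=0$ by \eqref{analytic}, and hence $a=0$. Combining Proposition \ref{uniqueness} with Lemmas \ref{KJ in W} and \ref{kills}, we get
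$$\ker\pi_{ess}\subseteq\I\subseteq\K_J\subseteq\W\cap\K\subseteq\ker\pi_{ess}.\qedhere$$
\end{proof}

\section{Simplicity and pure infiniteness}\label{units}

In this section $\A$ is unital, and $\omega$ is an asymptotically central unit. As in the scalar case \cite{A1,Z2}, we use the Wiener-Hopf algebra which $\omega$ generates.

Put $V_t=T_{\omega_t}$ and $\Phi=\lim_{t\to\infty}\tau_t$. Let $\A^\omega$ be the $C^*$-algebra of those $a$ for which both $a$ and $a^*$ commute with $\omega$. It contains $\Phi(\A)$. Represent $\B(\EE)$ faithfully on a separable space $\EE\otimes_\sigma H_\sigma$. There $V$ is a measurable, hence strongly continuous, semigroup of isometries, and $V_tV_t^*\leq Q_t\to0$. By Cooper's theorem \cite{Co}, we may write the space as $L^2(\R_+)\otimes H'$, with $V$ acting as the shift on the first factor.

The operators $T_{u\omega}$, $u\in L^1(\R_+)$, therefore generate $\W_0\otimes1$, where $\W_0$ is the Wiener-Hopf algebra. The commutator ideal of $\W_0$ is $\KK=\K(L^2(\R_+))$. The algebra $\A^\omega$ acts on the second factor, so $\W$ contains the spatial tensor product $\W_0\otimes\A^\omega$.

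Let $e\in E_s$ and $e'\in E_t$, with $t\leq s<r$. Then
$$V_r^*T_eT_{e'}^*V_r=\tau_{r-s}(b)V_{s-t},\qquad b=\lb\omega_s,e\rb\lb e',\omega_t\rb,$$
and this tends in norm to $\Phi(b)V_{s-t}$ as $r\to\infty$. The case $s\leq t$ follows by taking adjoints. By dominated convergence and Lemma \ref{span}, the norm limit
$$\Psi(x)=\lim_{r\to\infty}V_r^*xV_r$$
exists for every $x\in\W$, and lies in $\W_0\otimes\A^\omega$. The map $\Psi$ is positive, commutes with $\gamma$, and fixes $T_{u\omega}^*T_{u\omega}$. So
$$\NN=\{x\in\W\mid\Psi(z^*x^*xz)=0\text{ for all }z\in\W\}$$
is a proper gauge invariant ideal. We write $\precsim$ for Cuntz subequivalence.

\begin{Lemma}\label{dominate}
Let $x\in\W$ be positive, with $x\notin\NN$. There is a non-zero positive $y\in\W$ which generates a gauge invariant ideal and satisfies $1_n\otimes y\precsim x$ for all $n$.
\end{Lemma}
\begin{proof}
Choose $z$ with $w=\Psi(z^*x^2z)\neq0$. Then $w\precsim x$, and $V_t^*wV_t=w$ for all $t$. Choose a rank one projection $p\in\KK$ such that $y=(p\otimes1)w(p\otimes1)$ is non-zero. It has the form $p\otimes c$, with $c\in\A^\omega$.

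Consider the row $Z_R$ with entries $V_{jR}(p\otimes1)$, $j=1,\dots,n$. The diagonal entries of $Z_R^*wZ_R$ equal $y$. The other entries are of the form $(p\otimes1)wV_{mR}(p\otimes1)$ with $m\geq1$, or adjoints of these. They tend to $0$ in norm as $R\to\infty$, because the shift tends weakly to $0$ and $w$ is a norm limit of sums of elementary tensors. So $1_n\otimes y\precsim w$.

The ideal generated by $y$ is generated by $\KK\otimes c$. This set is gauge invariant, since $\gamma$ preserves $\W_0\otimes1$ and fixes $\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
(1) By Theorem \ref{ideals}, the stated condition holds exactly when $\W$ has no non-trivial gauge invariant ideal. So it is necessary.

Suppose that it holds. Then $\NN=0$. Let $x\neq0$ be positive, and take $y$ as in Lemma \ref{dominate}. The ideal generated by $y$ is $\W$. So for any positive $x'\in\W$ and any $\delta>0$, there is an $n$ with $(x'-\delta)_+\precsim1_n\otimes y\precsim x$. Thus $x'\precsim x$. As $\W\neq\C$, it follows that $\W$ is simple and purely infinite.

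The algebra $\W$ is not unital. Indeed, it acts non-degenerately on $L^2(\R_+)\otimes H'$, while $\|x(1-Q_t)\|\to0$ as $t\to0$ for each $x\in\W$, by Lemma \ref{span}. So $\W$ is stable, by Zhang's dichotomy. If $\A$ is nuclear, then $\W$ is a stable $KK$-contractible Kirchberg algebra. The Kirchberg-Phillips theorem then gives $\W\cong\OO_2\otimes\KK$ (see \cite{R} for both results).

(2) Here $\A^\omega=\A$. If $a\in I(\NN)$, then $x=aT_{u\omega}$ lies in $\NN$, so $0=\Psi(x^*x)=a^*a\,T_{u\omega}^*T_{u\omega}$. Hence $a=0$. Proposition \ref{uniqueness} gives $\NN\subseteq\K_J=0$. By Lemma \ref{dominate}, every non-zero ideal of $\W$ contains a non-zero gauge invariant ideal. The same holds for each $\W_{E^I}$.

Now let $\I$ be any ideal. By Theorem \ref{ideals}, the largest gauge invariant ideal contained in $\I$ has the form $\I_{I,0}$. The image of $\I$ in $\W/\I_{I,0}=\W_{E^I}$ contains no non-zero gauge invariant ideal, so it is zero. Thus $\I=\I_{I,0}$.
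\end{proof}

\section{Concluding remarks}

Suppose that $\A$ is finite dimensional, which is the case singled out in \cite{H3}. Then the standing assumptions force all the $\phi_t$ to be injective. The ideal $J$ is the sum of those simple summands $\A_i$ for which $\A_iE_t$ is finite dimensional for some $t$. If there are $m$ of them, then $K_0(\OO_E)=0$ and $K_1(\OO_E)=\Z^m$. If there are none, then $\W_E$ has a faithful essential representation.

A strictly continuous semigroup of non-degenerate homomorphisms $\alpha_t:\A\to\M(\A)$, with $\alpha_0=\operatorname{id}$, gives the product system $E_t=\A$ with $\phi_t=\alpha_t$. Here $\K=\KK\otimes\A$, and $\beta_t$ is the tensor product of $\alpha_t$ with conjugation by the shift. So $J$ is obtained by reading Definition \ref{def J} with $\A$ and $\alpha$ in place of $\K$ and $\beta$. For a group of automorphisms, $J=\A$, and Theorem \ref{structure}(1) is the Thom isomorphism. In Example \ref{explosion} we also have $J=\A$, although no $\phi_t$ is injective and none has its range in the compact operators. If $\alpha$ comes from a vector field on a compact manifold $X$ which points strictly inwards along $\partial X$, then $J=C_0(X\setminus\partial X)$, and $K_i(\OO_E)\cong K^{i+1}(X,\partial X)$.

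A point-norm continuous Markov semigroup $\tau$ on a unital $\A$ has a product system generated by a unit $\omega$ with $\tau_t(a)=\lb\omega_t,a\omega_t\rb$ \cite{BS}. Its measurable structure is generated by the sections $a_n\omega_{r_nt}\cdots a_1\omega_{r_1t}a_0$, where the $r_j$ are positive rationals with sum $1$. If $\tau_t(a)\to\varphi(a)1$ for a faithful state $\varphi$, then $\omega$ is asymptotically central. In that case every non-zero invariant ideal contains $1$, since it is preserved by $\tau$.

Take, for instance, the heat semigroup of a closed connected Riemannian manifold of positive dimension. The fibre of $E_t$ at a point is $L^2$ of Wiener measure on the paths of duration $t$ starting there. A function $a$ acts as multiplication by its value at the other endpoint. This is never compact unless $a=0$, so $J=0$. By Theorem \ref{simple}, the algebra $\W_E=\OO_E$ of Brownian motion is $\OO_2\otimes\KK$, and all of its non-zero representations are faithful.

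Beyond Theorem \ref{simple}, we have not described the ideals which fail to be gauge invariant. In general this contains the problem of finding the ideals of crossed products by flows. It is natural to ask whether systems with $J(E^I)\neq0$ are the only obstruction.

\begin{Question}
Let $E$ be the product system of a point-norm continuous Markov semigroup on a unital $C^*$-algebra, and suppose that $J(E^I)=0$ for every invariant ideal $I$. Is every ideal of $\W_E$ gauge invariant?
\end{Question}

\end{document}
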